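\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Nbd}{\operatorname{Nbd}}
\newcommand{\Z}{\mathbb{Z}}

\title{Strongly irreducible trisections of genus three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K40; 57K30.}

\begin{document}

\begin{abstract}
Aranda and Zupan proved Meier's conjecture on $4$-manifolds of trisection genus three under the assumption that the trisection is weakly reducible.
If all $(3,1)$-trisections were weakly reducible, the conjecture would follow for every manifold that is not simply connected.
We show that they are not: for each odd $p \geq 7$, the spin of the lens space $L(p,1)$ has a $(3,1)$-trisection which is neither reducible nor weakly reducible.
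The examples are built from genus-$2$ Heegaard splittings of lens spaces.
We also show that a closed $4$-manifold can have arbitrarily many non-diffeomorphic trisections of genus three.
\end{abstract}

\maketitle

\section*{Introduction}

A {\it genus-$g$ trisection} of a closed orientable smooth $4$-manifold $X$, introduced by Gay-Kirby \cite{GK16}, divides $X$ into three $4$-dimensional $1$-handlebodies, called the {\it sectors}.
The sectors meet pairwise in genus-$g$ handlebodies $V_1$, $V_2$ and $V_3$ with a common boundary $\Sigma$, and the trisection is determined by its {\it spine} $(V_1, V_2, V_3; \Sigma)$.
It is a {\it $(3,1)$-trisection} if $g = 3$ and each sector is $S^1 \times B^3$.
A trisection is {\it reducible} if some essential circle in $\Sigma$ bounds disks in all three handlebodies.
Following Aranda-Zupan \cite{AZ25}, it is {\it weakly reducible} if $\Sigma$ contains disjoint non-separating circles $c$ and $c'$ such that $c$ bounds a disk in one of the handlebodies and $c'$ bounds disks in the other two.
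We call it {\it strongly irreducible} if it is neither reducible nor weakly reducible.

Trisections of genus at most two were classified by Meier-Zupan \cite{MZ17} and Meier-Schirmer-Zupan \cite{MSZ16}, so genus three is the first open case.
In \cite{Mei18}, Meier found $(3,1)$-trisections of the two manifolds $\mathcal S_p$ and $\mathcal S'_p$ obtained from $S^1 \times S^3$ by surgery on a loop that winds $p$ times around the $S^1$ factor.
Here $\mathcal S_p$ is the spin of any lens space $L(p,q)$, and $\mathcal S'_p \cong \mathcal S_p$ for odd $p$ by Pao \cite{Pao77}.
Meier conjectured that every manifold with a genus-$3$ trisection is $\mathcal S_p$, $\mathcal S'_p$, $S^4$, or a connected sum of copies of $\pm \mathbb{CP}^2$, $S^1 \times S^3$ and $S^2 \times S^2$.
Aranda-Moeller \cite{AM22} confirmed this for the so-called Farey trisections, and Aranda-Zupan \cite{AZ25} confirmed it for all weakly reducible ones.

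This leaves the question whether a strongly irreducible $(3,1)$-trisection exists at all.
By \cite{MSZ16}, an irreducible genus-$3$ trisection of a manifold that is not simply connected is a $(3,1)$-trisection, so a negative answer would prove Meier's conjecture for all such manifolds.
In this paper, we show that the answer is positive.

The core circle of each sector of a $(3,1)$-trisection generates $H_1(X)$.
We say that the trisection has {\it Nielsen triple} $(a_1, a_2, a_3)$ if the three cores represent $\pm a_1 z$, $\pm a_2 z$ and $\pm a_3 z$, in some order, for some generator $z$ of $H_1(X)$.
This is the rank one case of the invariant with which Islambouli \cite{Isl21} distinguished trisections of genus six and higher.
Our result is the following.

\begin{theorem}
\label{thm:main}
Let $p \geq 3$ be an odd integer.
\begin{enumerate}
\item If a $(3,1)$-trisection of $\mathcal S_p$ is not strongly irreducible, then two entries of its Nielsen triple agree modulo $p$ up to sign.
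\item For each $q$ coprime to $p$, $\mathcal S_p$ has a weakly reducible $(3,1)$-trisection with Nielsen triple $(1,1,q)$.
In particular, $\mathcal S_p$ has at least $\varphi(p)/2$ non-diffeomorphic $(3,1)$-trisections, where $\varphi$ is Euler's function.
\item If $p \geq 7$, then $\mathcal S_p$ has a $(3,1)$-trisection with Nielsen triple $(1,2,4)$, and it is strongly irreducible.
\end{enumerate}
\end{theorem}

The examples are new trisections of known manifolds, so Meier's conjecture itself remains open.

The proof has a point in common with work of Cho-Koda \cite{CK15}.
They replace a Haken sphere of a genus-$2$ Heegaard splitting by the dual pair of disks inside it, and compare two Haken spheres through a disk shared by their dual pairs.
We compare two different splittings in a spine.
A weak reduction turns out to give dual pairs in two of the three splittings which share a disk, and the shared disk forces two sectors to have homologous cores.
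In the other direction, a dual pair lets us pass from genus-$2$ splittings to a $(3,1)$-trisection with prescribed cores.
We apply this to the two tunnels of a $1$-bridge knot in a lens space, which can be placed in a single genus-$2$ splitting because that splitting is unique.

All manifolds are smooth and orientable, and homology has integer coefficients.
Handlebodies with the same boundary are always glued by the identity map of the boundary.
We write $\Nbd(\,\cdot\,)$ for a regular neighborhood, and take closures of complements without comment.
We use throughout the theorem of Laudenbach-Po\'enaru \cite{LP72} that every diffeomorphism of $S^1 \times S^2$ extends over $S^1 \times B^3$.
In particular, three genus-$3$ handlebodies with a common boundary, any two of which form $S^1 \times S^2$, are the spine of a unique $(3,1)$-trisection.

\section{Weak reductions and dual pairs}
\label{sec:dual}

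Let $(V, W; \Sigma)$ be a Heegaard splitting.
Disks $D \subset V$ and $D' \subset W$ form a {\it dual pair} if their boundaries cross exactly once, and we then call $D'$ a {\it dual disk} of $D$.
The boundary of $\Nbd(D \cup D')$ is a {\it Haken sphere}: it meets $\Sigma$ in one circle, and it splits off the genus-$1$ splitting of $S^3$.

In this section, $(V_1, V_2, V_3; \Sigma)$ is the spine of a $(3,1)$-trisection of a manifold $X$ with $H_1(X) \cong \Z/p$, where $p \geq 2$.
Let $\Lambda_i$ be the kernel of $H_1(\Sigma) \to H_1(V_i)$.
The intersection form vanishes on $\Lambda_i$ and identifies $H_1(V_i)$ with the dual of $\Lambda_i$.
We have
\[
H_1(V_i \cup V_j) = H_1(\Sigma)/(\Lambda_i + \Lambda_j) \cong \Z, \qquad
H_1(X) = H_1(\Sigma)/(\Lambda_1 + \Lambda_2 + \Lambda_3).
\]
Let $g_{ij} \in H_1(X)$ be the image of a generator of $H_1(V_i \cup V_j)$.
Up to sign, it is the class of the core of the sector bounded by $V_i \cup V_j$.

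\begin{lemma}
\label{lem:pairing}
Let $\{i,j,k\} = \{1,2,3\}$, and let $c$ be a non-separating circle in $\Sigma$ with $[c] \in \Lambda_i \cap \Lambda_j$.
Then $[c] \cdot \Lambda_k = p\Z$.
\end{lemma}

\begin{proof}
Intersection with $c$ is a surjection $H_1(\Sigma) \to \Z$ which kills $\Lambda_i + \Lambda_j$.
Hence it induces an isomorphism $H_1(V_i \cup V_j) \to \Z$, and so $H_1(X) \cong \Z/([c] \cdot \Lambda_k)$.
\end{proof}

The next lemma is proved by the usual untelescoping of a weakly reducible splitting.
A closely related statement appears in \cite[Section 3]{AZ25}.

\begin{lemma}
\label{lem:weak}
Let $c$ and $c'$ be disjoint non-separating circles in $\Sigma$.
Suppose that $c$ bounds a disk $D$ in $V_3$, and that $c'$ bounds disks $E_1$ in $V_1$ and $E_2$ in $V_2$.
Then $D$ has a dual disk in $V_1$ and a dual disk in $V_2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:pairing}, we have $[c'] \cdot \Lambda_3 = p\Z$.
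That is, $c'$ represents $p$ times a primitive element of $H_1(V_3)$.
In particular $[c'] \neq \pm [c]$, so $c \cup c'$ does not separate $\Sigma$.
Fix $i \in \{1,2\}$, and set
\[
M = (V_3 - \Nbd(D)) \cup \Nbd(E_i), \qquad M' = (V_i - \Nbd(E_i)) \cup \Nbd(D).
\]
These two manifolds meet in a torus, and their union is $V_3 \cup V_i = S^1 \times S^2$.
By the loop theorem, the torus compresses in $M$ or in $M'$.
A side in which it compresses is the connected sum of a solid torus and a closed manifold $N$.
As $N$ is a summand of $S^1 \times S^2$, it is $S^3$ or $S^1 \times S^2$, so this side has torsion-free first homology.
Now $H_1(V_3 - \Nbd(D))$ is a direct summand of $H_1(V_3)$, and hence $H_1(M) \cong \Z \oplus \Z/p$.
Therefore the torus compresses in $M'$.

If $N = S^3$, then attaching a $2$-handle along $c$ to the genus-$2$ handlebody $V_i - \Nbd(E_i)$ gives a solid torus.
By Gordon \cite{Gor87}, such a circle $c$ crosses the boundary of some disk in that handlebody exactly once.
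So $D$ has a dual disk in $V_i$, and $[c] \cdot \Lambda_i = \Z$.
If $N = S^1 \times S^2$, then $H_1(M') \cong \Z^2$, so $c$ is null-homologous in $V_i - \Nbd(E_i)$.
In this case $[c] \in \Lambda_i$, and $[c] \cdot \Lambda_i = 0$.

Suppose that the second case occurs, say for $i = 1$.
Then $[c] \in \Lambda_1 \cap \Lambda_3$, and Lemma \ref{lem:pairing} gives $[c] \cdot \Lambda_2 = p\Z$.
This agrees with neither case for $i = 2$.
Thus the first case occurs for both values of $i$.
\end{proof}

So a weak reduction yields two dual pairs with a disk in common.
This has a homological consequence.

\begin{lemma}
\label{lem:shared}
If a disk $D$ in $V_3$ has a dual disk $D_1$ in $V_1$ and a dual disk $D_2$ in $V_2$, and $\partial D$ is disjoint from a non-separating circle $c'$ with $[c'] \in \Lambda_1 \cap \Lambda_2$, then $g_{13} = \pm g_{23}$.
\end{lemma}

\begin{proof}
Let $\Gamma \cong \Z^5$ be the group of classes in $H_1(\Sigma)$ having intersection number zero with $\partial D$.
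For $i = 1, 2$, we have $H_1(\Sigma) = \Gamma \oplus \Z[\partial D_i]$ and $[\partial D_i] \in \Lambda_i$.
Hence the natural map $f_i \colon \Gamma \to H_1(V_i \cup V_3) \cong \Z$ is onto.
Both $f_1$ and $f_2$ kill the subgroup $\Lambda_3 + \Z[c']$ of $\Gamma$.
This subgroup has rank four, since $[c'] \cdot \Lambda_3 \neq 0$ by Lemma \ref{lem:pairing}.
It follows that $f_1$ and $f_2$ have the same kernel, and so a single class in $\Gamma$ is sent to a generator by both.
The image of this class in $H_1(X)$ is $\pm g_{13}$ as well as $\pm g_{23}$.
\end{proof}

\section{Trisections from genus-$2$ Heegaard splittings}
\label{sec:construction}

Let $(V, W; \Sigma)$ be a genus-$2$ Heegaard splitting of a closed $3$-manifold $Y$.
We call a handlebody $U$ with boundary $\Sigma$ a {\it middle handlebody} if $V \cup U$ and $U \cup W$ are both $S^1 \times S^2$.
Given such a $U$, attach $U \times [0,1]$ to $Y \times [0,1]$ along a neighborhood of $\Sigma$ in $Y \times \{1\}$.
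Then fill each of the two new boundary components $V \cup U$ and $U \cup W$ with a sector $S^1 \times B^3$.
We denote the resulting $4$-manifold by $Z(U)$.
Its boundary is $Y$.

A knot $K$ in $V$ is a {\it core} if some separating disk cuts $V$ into two solid tori, one of which has $K$ as its core circle.
We call the core circle of the other solid torus a {\it complementary core}.
An integral surgery on $K$ changes $V$ into a handlebody with the same boundary.
The following lemma holds equally with $V$ and $W$ exchanged.

\begin{lemma}
\label{lem:surgery}
\begin{enumerate}
\item Let $K$ be a framed core of $V$ on which surgery changes $Y$ into $S^1 \times S^2$.
Then the surgery changes $V$ into a middle handlebody $U$, and $H_1(V \cup U)$ is generated by a complementary core.
Moreover, $Z(U)$ is obtained from $Y \times [0,1]$ by attaching a $2$-handle along $K$ and then the sector bounded by $U \cup W$.
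\item Every middle handlebody $U$ arises in this way.
We may take $K$ to be a push-off of a circle $u \subset \Sigma$ with the surface framing, where $u$ is disjoint from a non-separating circle bounding disks in both $V$ and $U$.
\item If $H_1(Z(U)) \cong \Z/p$ with $p$ odd, then the double of $Z(U)$ is $\mathcal S_p$, and the inclusion of $Z(U)$ induces an isomorphism on $H_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The splitting $(V, U; \Sigma)$ is the connected sum of the genus-$1$ splitting of $S^3$ and the double of the solid torus containing the complementary core.
This gives the first statement.
The $2$-handle attached to $V \times [0,1]$ along $K$ cancels one of the two $1$-handles.
So the result is a copy of $S^1 \times B^3$ bounded by $V \cup U$, and we may use it as the corresponding sector of $Z(U)$.

(2) By Waldhausen \cite{Wal68}, the genus-$2$ splitting $(V, U; \Sigma)$ of $S^1 \times S^2$ has a dual pair $(D, D')$.
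On the far side of its Haken sphere lies the genus-$1$ splitting of $S^1 \times S^2$, whose two solid tori have a common meridian.
Take $u = \partial D'$.

(3) Turning the description in (1) upside down, we see that $Z(U)$ consists of $S^1 \times B^3$ and one $2$-handle, which must wind $\pm p$ times.
The double is the boundary of $Z(U) \times [0,1]$, and so it is obtained from $S^1 \times S^3$ by surgery on a loop winding $\pm p$ times.
\end{proof}

Two middle handlebodies give a decomposition of a closed manifold into four sectors, that is, a multisection in the sense of Islambouli-Naylor \cite{IN24}.
They showed how to remove a sector from a multisection at the cost of raising the genus.
We need a version of this which keeps track of the remaining sectors.

\begin{lemma}
\label{lem:trisection}
Let $U$ and $U'$ be middle handlebodies for $(V, W; \Sigma)$.
Then $Z(U) \cup_Y Z(U')$ has a $(3,1)$-trisection whose sectors have the same cores as the sectors bounded by $V \cup U$, $U \cup W$ and $V \cup U'$.
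If $U = U'$, this trisection is weakly reducible.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:surgery} (2) to $W$ and $U'$ to get a framed circle $u \subset \Sigma$.
Surgery on $u$ changes $Y$ into $Y' = V \cup U'$, and $Z(U')$ is the union of the trace of this surgery and the sector bounded by $Y'$.
Divide $u$ into two arcs, and push the interior of one slightly into $V$ and that of the other slightly into $W$.
Let $N$ be a thin neighborhood of the resulting knot, meeting $\Sigma$ in two meridian disks.
Since the arcs are boundary parallel, $V - N$ and $W - N$ are genus-$3$ handlebodies.

Write $Y' = (Y - N) \cup N'$, where $N'$ is a solid torus.
The surgery is integral, so the two circles of $\Sigma \cap \partial N$ are longitudes of $N'$.
They bound an annulus $A$ in $N'$ which is parallel to $V \cap \partial N$ on one side and to $W \cap \partial N$ on the other.
Adding these two regions of parallelism to $V - N$ and $W - N$ respectively, we get a genus-$3$ splitting $(V_1, V_2; \Sigma')$ of $Y'$, where $\Sigma' = (\Sigma - N) \cup A$.

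Let $V_3$ be the union of $U$ and a $1$-handle whose feet are the two disks of $\Sigma \cap N$ and whose side is $A$.
It is a handlebody with boundary $\Sigma'$.
Gluing this $1$-handle to $V_1$ along $A$ restores $V$, so $V_1 \cup V_3 = V \cup U$.
Likewise $V_2 \cup V_3 = W \cup U$.
Thus $(V_1, V_2, V_3; \Sigma')$ is the spine of a $(3,1)$-trisection.

The trisected manifold is obtained by attaching $V_3 \times [0,1]$ to $Y' \times [0,1]$ and filling in three sectors.
We attach $V_3 \times [0,1]$ in two steps.
The part coming from the $1$-handle is a $4$-dimensional $2$-handle attached along the core of $A$ and framed by $A$.
It undoes the surgery, so its union with $Y' \times [0,1]$ and the sector bounded by $Y'$ is $Z(U')$.
The remaining part $U \times [0,1]$ is attached along $\Sigma \subset Y$.
Together with a collar of $Y$ and the other two sectors, it forms $Z(U)$.
This proves the first statement.

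Now let $U = U'$, and let $c'$ be a non-separating circle, disjoint from $u$, which bounds disks in $W$ and $U$.
Then $c'$ bounds disks in $V_2$ and $V_3$.
The disk swept out when pushing an arc of $u$ into $V$ gives a disk in $V_1$.
Its boundary misses $c'$, and it is non-separating because it crosses the core of $A$ once.
So the trisection is weakly reducible.
\end{proof}

\section{A family of knots in lens spaces}
\label{sec:knots}

Let $p \geq 7$ be odd, write $p = 4n+3$ or $p = 4n+1$, and set $Q = 2(2n+1)^2$.
Then $2Q = (p \mp 1)^2$, and hence
\begin{equation}
\label{eq:Q}
2Q \equiv 1 \pmod p.
\end{equation}
Let $T$ be the torus obtained from $(\mathbb R/p^2\Z) \times [0,1]$ by identifying $(\theta, 1)$ with $(\theta + Q, 0)$.
Let $\alpha$ be the circle at height $0$, and let $\beta$ be the circle formed by the segments $\{j\} \times [0,1]$ for $j \in \Z/p^2$, oriented upward.
Attaching solid tori $R_0$ and $R_1$ to the two sides of $T$, with meridians $\alpha$ and $\beta$, gives a lens space $L$ with $H_1(L) \cong \Z/p^2$.

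Let $\tau_0$ be the arc $[-\frac12, 2p - \frac12] \times \{\frac12\}$.
Let $\tau_1$ be the arc which leaves $(-\frac12, \frac12)$ upward and runs parallel to $\beta$ until it reaches $(2p - \frac12, \frac12)$.
Push the interior of $\tau_i$ into $R_i$ to get an arc $t_i$, and put $K = t_0 \cup t_1$.
Knots in lens spaces with $S^1 \times S^2$ surgeries were studied by Baker-Buck-Lecuona \cite{BBL16}, and our choice of $K$ is modeled on their sporadic family.
We verify directly the properties that we need.

\begin{lemma}
\label{lem:knot}
Some integral surgery on $K$ yields $S^1 \times S^2$.
The group $H_1(L)/[K]$ is cyclic of order $p$.
If $z$ denotes the image in this group of a generator of $H_1(S^1 \times S^2)$, then the cores of $R_0$ and $R_1$ represent $\pm 2z$ and $\pm 4z$ respectively.
\end{lemma}

\begin{proof}
The group $\pi_1(R_0 - \Nbd(t_0))$ is free on $x$ and $y$, where $x$ is dual to the disk bounded by $\alpha$, and $y$ is dual to the disk between $\tau_0$ and $t_0$.
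Thus $x$ represents the core of $R_0$, and $y$ a meridian of $K$.
The exterior of $K$ is obtained from this handlebody by attaching a $2$-handle along $\beta$.
So its group is $\langle x, y \mid r \rangle$, where $r$ is read along $\beta$, starting at $(0,0)$, by writing $y$ at each crossing with $\tau_0$ and $x$ at each return to $\alpha$.
Let $s$ be the initial subword of $r$ that ends when $\beta$ arrives at $(2p, 0)$.
The word read along the interior of $\tau_1$ is $y^{-1}s$.
Therefore $s$ represents a longitude of $K$, and the corresponding surgery has group $G = \langle x, y \mid r, s \rangle$.

The circle $\beta$ crosses $\tau_0$ in the segments indexed by $J = \{0, 1, \ldots, 2p-1\}$.
Each $j \in J$ contributes the syllable $y x^{\nu(j)}$ to $r$, where $\nu(j)$ is the least positive integer with $j + \nu(j) Q \in J$ modulo $p^2$.
We list these numbers below.
In each table, the listed number is a return time by the stated congruences, and the listed numbers add up to $p^2$ over $J$.
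The first return times also add up to $p^2$, so the listed numbers are the first return times.
Put $z = y x^{2n+1}$, so that $x$ and $z$ form a free basis.

Suppose first that $p = 4n+3$.
Modulo $p^2$, we have $2Q \equiv -(8n+5)$ and $(2n+1)Q \equiv 3n+2$, which gives the following table.
\[
\begin{array}{c|c|c|c}
j & \nu(j) & \text{next index} & \text{syllable} \\ \hline
0 \leq j \leq 5n+3 & 2n+1 & j + 3n+2 & z \\
5n+4 \leq j \leq 8n+4 & 2n+3 & j - 5n-3 & zx^2 \\
8n+5 & 2 & 0 & zx^{1-2n}
\end{array}
\]
For $i = 0, 1, \ldots, n-1$ in turn, $\beta$ visits the indices
\[
i,\ 3n+2+i,\ 6n+4+i,\ n+1+i,\ 4n+3+i,\ 7n+5+i,\ 2n+2+i,\ 5n+4+i.
\]
It finishes with $n$, $4n+2$, $7n+4$, $2n+1$, $5n+3$, $8n+5$.
The index $2p = 8n+6$ is reached $2n+1$ steps after $5n+4$.
Hence
\[
s = z^3x^2z^3x^2z^2, \qquad r = (sx^2)^n \, z^3x^2z^3x^{1-2n}.
\]
Given $s = 1$, the relation $r = 1$ becomes $z^3x^2z^3x = 1$, that is, $(z^3x^2)^2 = x$.
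Substituting this into $s$ gives $x = z^{-2}$.
Conversely, $x = z^{-2}$ implies both relations.
So $G$ is the infinite cyclic group generated by $z$, with $x = z^{-2}$ and $y = z^p$.

Suppose next that $p = 4n+1$.
Modulo $p^2$, we have $2Q \equiv 8n+3$ and $(2n+1)Q \equiv 3n+1$, and the table is as follows.
\[
\begin{array}{c|c|c|c}
j & \nu(j) & \text{next index} & \text{syllable} \\ \hline
0 \leq j \leq 5n & 2n+1 & j + 3n+1 & z \\
5n+1 & 4n & 3n & zx^{2n-1} \\
5n+2 \leq j \leq 8n+1 & 2n-1 & j - 5n-2 & zx^{-2}
\end{array}
\]
Now $\beta$ starts with $0$, $3n+1$, $6n+2$, $n$, $4n+1$, $7n+2$, $2n$, $5n+1$.
For $i = 1, \ldots, n-1$ in turn, it then visits
\[
3n+1-i,\ 6n+2-i,\ n-i,\ 4n+1-i,\ 7n+2-i,\ 2n-i,\ 5n+1-i,\ 8n+2-i,
\]
and it finishes with $2n+1$, $5n+2$.
The index $2p = 8n+2$ is reached $2n+1$ steps after $5n+1$.
Hence
\[
s = z^3x^{-2}z^3x^{-2}z^2, \qquad r = s x^{2n-1} (z^2x^{-2} s z^{-2})^{n-1} z^2x^{-2}.
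\]
Given $s = 1$, the relation $r = 1$ becomes $x^{2n-1}z^2x^{-2n} = 1$, that is, $x = z^2$.
Conversely, $x = z^2$ implies both relations.
Again $G$ is infinite cyclic on $z$, this time with $x = z^2$ and $y = z^{-p}$.

A closed orientable $3$-manifold with infinite cyclic fundamental group is $S^1 \times S^2$, by the prime decomposition and the Poincar\'e conjecture \cite{MT07}.
This proves the first statement.
The group $H_1(L)/[K]$ is the quotient of $G$ by the meridian $y$, so it is cyclic of order $p$, and the core of $R_0$ represents $\pm 2z$ in it.

Finally, choose $0 < m < p^2$ with $mQ \equiv 1 \pmod{p^2}$.
Follow $\beta$ through $m$ segments from $(0,0)$ to $(1,0)$, and return along the short arc of $\alpha$.
This loop has intersection numbers $\pm 1$ with $\beta$ and $\pm m$ with $\alpha$.
So the core of $R_1$ is homologous to $\pm m$ times the core of $R_0$.
By \eqref{eq:Q} we have $m \equiv 2 \pmod p$, and the lemma follows.
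\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

We now prove the three parts of Theorem \ref{thm:main} in order.
Recall that $p$ is odd and that $H_1(\mathcal S_p) \cong \Z/p$.

\bigskip

\noindent (1) If a $(3,1)$-trisection of $\mathcal S_p$ is not strongly irreducible, then two entries of its Nielsen triple agree modulo $p$ up to sign.

\medskip

A reducible genus-$3$ trisection is a connected sum of trisections of genus at most two.
By \cite{MZ17} and \cite{MSZ16}, the manifold is then $S^4$ or a connected sum of copies of $\pm\mathbb{CP}^2$, $S^1 \times S^3$ and $S^2 \times S^2$, so its first homology is torsion-free.
Hence our trisection is not reducible, and it must be weakly reducible.
Number the handlebodies as in Lemma \ref{lem:weak}.
That lemma provides the dual disks required in Lemma \ref{lem:shared}, and we conclude that $g_{13} = \pm g_{23}$.

\bigskip

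\noindent (2) For each $q$ coprime to $p$, $\mathcal S_p$ has a weakly reducible $(3,1)$-trisection with Nielsen triple $(1,1,q)$.

\medskip

Let $F$ be a torus with one hole, and identify $H_1(F)$ with $\Z^2$.
Choose integers $q'$ and $l$ with $qq' - pl = 1$, and let $a$ and $b$ be circles in $F$ representing $(1,0)$ and $(q',p)$.
Put $U = F \times [0,1]$ and $\Sigma = \partial U$.
Let $V$ and $W$ be the handlebodies with boundary $\Sigma$ in which $a \times \{0,1\}$ and $b \times \{0,1\}$, respectively, bound disks.
Each of $V \cup U$ and $U \cup W$ is the double of a solid torus, so $U$ is a middle handlebody for $(V, W; \Sigma)$.

The group $H_1(V \cup U) = \Z^2/[a]$ is generated by $(0,1)$, and $H_1(U \cup W) = \Z^2/[b]$ is generated by $(l,q)$.
In $H_1(Z(U)) = \Z^2/\langle [a], [b] \rangle \cong \Z/p$, the second class is $q$ times the first.
By Lemma \ref{lem:surgery} (3), the double of $Z(U)$ is $\mathcal S_p$, and Lemma \ref{lem:trisection} with $U' = U$ gives the required trisection.

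A diffeomorphism between two of these trisections, even one that permutes the sectors, multiplies the three core classes by a common unit of $\Z/p$, up to sign and order.
So it preserves $\pm q$ modulo $p$, and we obtain $\varphi(p)/2$ different trisections.

\bigskip

\noindent (3) If $p \geq 7$, then $\mathcal S_p$ has a $(3,1)$-trisection with Nielsen triple $(1,2,4)$, and it is strongly irreducible.

\medskip

Let $K = t_0 \cup t_1$ be the knot in $L = R_0 \cup R_1$ from Section \ref{sec:knots}, framed as in Lemma \ref{lem:knot}.
For $i = 0, 1$, the handlebodies
\[
V^i = R_i \cup \Nbd(t_{1-i}), \qquad W^i = R_{1-i} - \Nbd(t_{1-i})
\]
form a genus-$2$ Heegaard splitting of $L$.
Since $t_i$ is boundary parallel in $R_i$, the knot $K$ is a core of $V^i$, and the core of $R_i$ is a complementary core.

By Bonahon-Otal \cite{BO83}, the genus-$2$ Heegaard surface of a lens space is unique up to isotopy, and its two sides can be exchanged by an isotopy.
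So there is a diffeomorphism $h$ of $L$, isotopic to the identity, with $h(V^1) = V^0$.
Write $V = V^0$ and $W = W^0$.
Then $K$ and $h(K)$ are both framed cores of $V$.
By Lemma \ref{lem:surgery} (1), they determine middle handlebodies $U$ and $U'$ respectively.

The framed knots $K$ and $h(K)$ are isotopic in $L$.
Hence, by Lemma \ref{lem:surgery} (1) again, the identity of $L$ extends to a diffeomorphism from $Z(U)$ to $Z(U')$.
Thus $X = Z(U) \cup_L Z(U')$ is the double of $Z(U)$.
Since $H_1(Z(U)) = H_1(L)/[K] \cong \Z/p$, Lemma \ref{lem:surgery} (3) shows that $X \cong \mathcal S_p$ and $H_1(X) = H_1(L)/[K]$.

Consider the trisection of $X$ given by Lemma \ref{lem:trisection}.
We read off its three core classes from Lemma \ref{lem:knot}.
\begin{itemize}
\item The manifold $U \cup W$ is the result of the surgery on $K$, so its sector contributes $\pm z$.
\item The group $H_1(V \cup U)$ is generated by the core of $R_0$, which contributes $\pm 2z$.
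\item The group $H_1(V \cup U')$ is generated by the image under $h$ of the core of $R_1$.
As $h$ acts trivially on $H_1(L)$, this contributes $\pm 4z$.
\end{itemize}
So the Nielsen triple is $(1,2,4)$.
The sums and differences of two of its entries are $1$, $2$, $3$, $5$ and $6$ up to sign, and none of these is divisible by $p \geq 7$.
By (1), the trisection is strongly irreducible. \qed

\begin{remark}
Parts (1) and (2) determine exactly which Nielsen triples occur for weakly reducible $(3,1)$-trisections of $\mathcal S_p$ with $p$ odd.
The argument for (3) needs three units of $\Z/p$ which are distinct up to sign.
It therefore says nothing about $\mathcal S_3$, $\mathcal S_5$ or simply connected manifolds, and we have no examples for even $p$.
\end{remark}

\end{document}
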